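\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\adeg}{\widehat{\operatorname{deg}}}
\newcommand{\avol}{\widehat{\operatorname{vol}}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oH}{\overline{H}}

\begin{document}

\title{Pseudo-effective arithmetic divisors without sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

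\begin{abstract}
Moriwaki proved a form of Dirichlet's unit theorem for arithmetic divisors that are numerically trivial on the generic fiber. We treat a class of divisors that may have positive numerical dimension. It includes every nef class of numerical dimension one that has no effective representative. In this class pseudo-effectivity is equivalent to the non-negativity of the height at every algebraic point, and for relatively nef divisors it is decided by finitely many intersection numbers. We also construct a nef arithmetic divisor with no effective representative even on the generic fiber, and we show that Dirichlet's theorem survives for it in a modified form.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a normal projective arithmetic variety $X$ of dimension $d \geq 2$ with smooth generic fiber, and write $O_K = H^0(X,\OO_X)$. An arithmetic $\RR$-Cartier divisor $\oD=(D,g)$ of $C^0$-type has the \emph{Dirichlet property} if $\oD+\widehat{(\varphi)}_{\RR}\geq 0$ for some $\varphi\in\Rat(X)^{\times}\otimes\RR$. On $\Spec(O_K)$, Dirichlet's unit theorem amounts to the equivalence of three conditions: pseudo-effectivity, non-negativity of the degree, and the Dirichlet property.

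Moriwaki \cite{MoD} asked whether pseudo-effectivity implies the Dirichlet property in every dimension. He proved that it does when $D_{\QQ}$ is numerically trivial. The answer is also positive for toric divisors \cite{BMPS}. Chen and Moriwaki \cite{CM} gave counterexamples from polarized dynamical systems. In those examples $D_{\QQ}$ is ample, so there are many sections, although none is small.

This paper concerns the opposite situation, where $D_{\QQ}$ lies on the boundary of the pseudo-effective cone. A nef $\RR$-divisor $M$ on a smooth complex projective variety $V$ will be called \emph{diffuse} if
\[
\mu^*M-tE \ \text{ is not pseudo-effective for any } t>0
\]
whenever $\mu$ is the blow-up of a point of $V$ and $E$ is its exceptional divisor. We call $D$ diffuse if it is so on each component of $X(\CC)$. Numerically trivial divisors are diffuse. So is every nef $\RR$-divisor of numerical dimension one that is not numerically equivalent to an effective $\RR$-divisor (Proposition~\ref{prop:one}).

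Fix an ample arithmetic Cartier divisor $\oH$, and let $\nu$ be the numerical dimension of $D_{\QQ}$. Our first theorem extends the degree criterion from $\Spec(O_K)$ to all diffuse divisors.

\begin{Theorem}\label{thm:A}
If $D$ is diffuse, then the following are equivalent:
\begin{enumerate}
\item $\oD$ is pseudo-effective.
\item The height $h_{\oD}$ is non-negative on a non-empty Zariski open subset of $X_{\QQ}$.
\item $h_{\oD}(x)\geq 0$ for every closed point $x$ of $X_{\QQ}$.
\end{enumerate}
If $\oD$ is also relatively nef, they are equivalent to:
\begin{enumerate}
\item[(4)] $\adeg(\oD^{\,j}\cdot\oH^{\,d-j})=0$ for all $j>\nu+1$, and $\adeg(\oD^{\,\nu+1}\cdot\oH^{\,d-\nu-1})\geq 0$.
\end{enumerate}
\end{Theorem}

Thus a diffuse divisor has no points below its essential minimum, whatever the Green function. In the relatively nef case the minimum can be computed. A height that is bounded below then behaves like a canonical height, although no dynamical system is given.

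\begin{Theorem}\label{thm:B}
Suppose that $D$ is diffuse, that $\oD$ is relatively nef, and that $h_{\oD}$ is bounded below on a non-empty open set. Put
\[
m=\frac{\adeg(\oD^{\,\nu+1}\cdot\oH^{\,d-\nu-1})}{(\nu+1)\deg(D_{\QQ}^{\nu}\cdot H_{\QQ}^{d-\nu-1})}.
\]
Then the infimum of $h_{\oD}$ on every non-empty open subset of $X_{\QQ}$ is $m$. Moreover,
\[
\adeg\big((\oD|_Y)^{\nu+1}\big)=(\nu+1)\,m\,\deg(D_{\QQ}^{\nu}\cdot Y_{\QQ})
\]
for every horizontal integral closed subscheme $Y$ of dimension $\nu+1$.
\end{Theorem}

A diffuse class that is not numerically trivial has no effective representative. Hence the Dirichlet property cannot hold for it, and the third condition in Dirichlet's theorem has to be changed. Call a relatively nef $\oD$ \emph{rigid at infinity} if $c_1(\oD)$ is the only closed positive $(1,1)$-current in its cohomology class. Such a divisor is diffuse, and the zero divisor is an example.

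\begin{Theorem}\label{thm:C}
Suppose that $\oD$ is nef and rigid at infinity, and that $\inf h_{\oD}=0$. For an $F_\infty$-invariant continuous function $\eta$ on $X(\CC)$, the following are equivalent:
\begin{enumerate}
\item $\oD+(0,\eta)$ is pseudo-effective.
\item $\oD+(0,\eta)+\widehat{(u)}_{\RR}\geq\oD$ for some $u\in O_K^{\times}\otimes\RR$.
\end{enumerate}
\end{Theorem}

These hypotheses are met by a Cartier divisor of positive numerical dimension. This shows that Moriwaki's question already fails on the generic fiber.

\begin{Theorem}\label{thm:D}
There is an abelian scheme $X$ of relative dimension two over a projective arithmetic surface whose N\'eron--Tate divisor $\oD$ is nef, of $C^\infty$-type and rigid at infinity, with $\nu=2$ and $\inf h_{\oD}=0$. In particular, $\oD$ is pseudo-effective, but $D_{\QQ}$ is not numerically equivalent to any effective $\RR$-divisor.
\end{Theorem}

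As a consequence, points of small N\'eron--Tate height on this variety are as far from equidistributed as possible. A Zariski dense set of them has almost all of its conjugates in any prescribed $F_\infty$-invariant open set that meets every component (Corollary~\ref{cor:concentration}).

Several ingredients come from earlier work. The implication (2)$\Rightarrow$(1) of Theorem~\ref{thm:A} follows from a theorem of Qu and Yin \cite{QY}, which extends one of Balla\"y \cite{Ba}. The new implication is (1)$\Rightarrow$(3). Its proof uses the Liouville estimate for a leading Taylor coefficient, a standard tool in Diophantine approximation. Condition (4) should be compared with S.~Zhang's inequality $\adeg(\oD^{\,d})\leq0$ for relatively nef $\oD$ with $D_{\QQ}$ nef and not big \cite{Zh26}. The idea of using a non-isotrivial abelian scheme is taken from an example of Yuan over finite fields, reported in \cite{MoG}. Our use of the Betti foliation follows \cite{CGHX}. Classes with a unique positive current are familiar from the dynamics of K3 surfaces \cite{Ca}.

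We do not obtain a classification of all divisors with the Dirichlet property. In particular, we leave open the following case, which lies between Moriwaki's theorem and Theorem~\ref{thm:D}.

\begin{Question}
Let $d=3$, and let $\oD$ be a pseudo-effective, relatively nef arithmetic $\QQ$-Cartier divisor. Is $D_{\QQ}$ numerically equivalent to an effective $\QQ$-divisor?
\end{Question}

By Proposition~\ref{prop:one} and Theorem~\ref{thm:B}, in a counterexample every curve of positive degree would have normalized height $\inf h_{\oD}$.

\subsection*{Conventions and terminology}

\subsubsection*{1}
Our notation follows \cite{MoD}. Unless stated otherwise, arithmetic divisors are $\RR$-Cartier and of $C^0$-type. The divisor $\oD$ is \emph{pseudo-effective} if its sum with any big arithmetic divisor is big.

\subsubsection*{2}
For a closed point $x$ of $X_{\QQ}$ with closure $\Delta_x$, put
\[
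h_{\oD}(x)=\adeg(\oD|_{\Delta_x})/[\QQ(x):\QQ].
\]
The \emph{conjugates} of $x$ are the points of $X(\CC)$ above it. For $c\in\RR$ we write $\oD(c)=\oD+(0,2c)$, so that $h_{\oD(c)}=h_{\oD}+c$. The components of $X(\CC)$ are denoted by $X_\sigma$, where $\sigma$ runs over the embeddings $K\to\CC$.

\subsubsection*{3}
We call $\oD$ \emph{relatively nef} if $D$ has non-negative degree on all vertical curves and $c_1(\oD)$ is a positive current. It is \emph{nef} if in addition $h_{\oD}\geq0$. A relatively nef divisor is a difference of nef ones, so its intersection numbers are defined \cite[\S2.1]{MoD}.

\subsubsection*{4}
For $D_{\QQ}$ nef, $\nu$ is the largest $j$ with $\deg(D_{\QQ}^j\cdot H_{\QQ}^{d-1-j})>0$. The class $D_{\QQ}^{\nu+1}$ then has degree zero on every cycle of dimension $\nu+1$.

\section{Preliminaries}

\subsection{Results from Arakelov geometry}
We use the following known facts.

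\begin{enumerate}
\item[(A)] The arithmetic volume is continuous on every finite-dimensional space of arithmetic divisors \cite{MoZ}. Hence bigness is an open condition on such a space, and pseudo-effectivity is a closed one.
\item[(B)] If $\oD$ is relatively nef, then $\avol(\oD)\geq\adeg(\oD^{\,d})$. This is the generalized Hodge index theorem \cite{MoA}.
\item[(C)] Intersection numbers of nef arithmetic divisors on an integral closed subscheme are non-negative \cite{Zh95,MoZ}.
\item[(D)] Let $\oD$ be $\QQ$-Cartier with $D_{\QQ}$ ample. If $h_{\oD}\geq0$ on a non-empty open subset of $X_{\QQ}$, then $\oD$ is pseudo-effective \cite{QY}.
\end{enumerate}

\subsection{Diffuse divisors}
In this subsection $V$ is a connected smooth complex projective variety of dimension $n$, and $M$ is a nef $\RR$-divisor on $V$.

\begin{Lemma}\label{lem:diffuse}
\begin{enumerate}
\item Suppose that $M$ is diffuse. If the numerical classes of effective $\RR$-divisors $E_k$ converge to that of $M$, then $\mult_y(E_k)\to0$ for every $y\in V$.
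\item Suppose that the class of $M$ contains exactly one closed positive $(1,1)$-current, and that this current has continuous local potentials. Then $M$ is diffuse.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mu$ be the blow-up of $y$, with exceptional divisor $E$.

(1) If $\mult_y(E_k)\geq t>0$ for infinitely many $k$, then $\mu^*E_k-tE$ is effective for these $k$. Its limit $\mu^*M-tE$ is then pseudo-effective, a contradiction.

(2) If $\mu^*M-tE$ is pseudo-effective with $t>0$, its class contains a closed positive current $S$. The current $\mu_*(S+t[E])$ lies in the class of $M$ and has Lelong number at least $t$ at $y$. So it cannot have continuous potentials.
\end{proof}

\begin{Proposition}\label{prop:one}
If $M$ has numerical dimension one, then it is either diffuse or numerically equivalent to an effective $\RR$-divisor.
\end{Proposition}

\begin{proof}
The case $n=1$ is clear, so let $n\geq2$. Suppose that $\mu:W\to V$ is the blow-up of a point and that $M'-tE$ is pseudo-effective, where $M'=\mu^*M$ and $t>0$. The divisorial Zariski decomposition \cite{Bo,Na} gives
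\[
M'-tE\equiv P+N,
\]
where $N$ is effective and $P$ lies in the closure of the movable cone.

Let $S\subseteq W$ be a very general complete intersection surface of very ample divisors; take $S=W$ if $n=2$. Then $N|_S$ and $E|_S$ are effective. The class $P$ is a limit of positive multiples of linear systems whose base loci have codimension at least two. These loci meet $S$ in finite sets, so $P|_S$ is nef.

The class $M'|_S$ is nef, non-zero and of square zero. Therefore
\[
0\leq (P\cdot M'\cdot S)\leq\big((P+N+tE)\cdot M'\cdot S\big)=0 .
\]
By the Hodge index theorem, $P|_S\equiv sM'|_S$ for some $s\in\RR$. The Lefschetz hyperplane theorem then gives $P\equiv sM'$ on $W$. Hence $(1-s)M'\equiv N+tE$. The right side is effective and non-zero, so $s<1$. Pushing forward, we get $M\equiv(1-s)^{-1}\mu_*N$.
\end{proof}

\section{Pseudo-effectivity of diffuse divisors}

\subsection{Heights and multiplicities of small sections}
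A small section bounds the height from below away from its divisor. At a point of the divisor the loss is controlled by the multiplicity.

\begin{Lemma}\label{lem:Liouville}
Let $\oD_1,\ldots,\oD_r$ be arithmetic Cartier divisors of $C^0$-type, let $x$ be a closed point of $X_{\QQ}$, and let $\delta>0$. There is a constant $C$ with the following property. If $m_1,\ldots,m_r\in\ZZ$ and $\phi\in\Rat(X)^\times$ satisfy $\sum m_i\oD_i+\widehat{(\phi)}\geq0$, then
\[
\sum m_ih_{\oD_i}(x)\geq-\delta\sum|m_i|-C\mult_x\Big(\sum m_iD_i+(\phi)\Big).
\]
\end{Lemma}

\begin{proof}
Put $F=\QQ(x)$, and let $\xi$ be the section of $X\otimes_{\ZZ}O_F$ defined by $x$. Choose local parameters $t=(t_1,\ldots,t_{d-1})$ at the smooth rational point $\xi_F$. Cover the image of $\xi$ by finitely many affine open sets $U_\alpha$, each meeting that image, on which every $\OO(D_i)$ has a basis $e_{\alpha i}$. Each $f\in\OO(U_\alpha)$ has a Taylor series $f(t)\in F[[t]]$.

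\begin{Claim}
There is an integer $N\geq1$ such that $f(Nt)\in O_{F,\mathfrak p}[[t]]$ whenever $f\in\OO(U_\alpha)$ and $\xi(\mathfrak p)\in U_\alpha$.
\end{Claim}

\begin{proof}
It is enough to treat finitely many generators $f$ of each $O_F$-algebra $\OO(U_\alpha)$. Their constant terms are integral at the primes in question.

For a suitable integer $N_0\geq 1$, the functions $f$ and $t_j$ are regular near the section over $O_F[1/N_0]$, and $t$ is \'etale there. Hence $f(t)\in O_F[1/N_0][[t]]$. At each of the finitely many primes dividing $N_0$, these series converge near the origin by the inverse function theorem. So a large power of $N_0$ serves as $N$.
\end{proof}

Regard $\phi$ as a section $s$ of $L=\OO(\sum m_iD_i)$ of norm at most one. Let $\mu$ be its order of vanishing at $x$. On $U_\alpha$ write $s=f_\alpha e_\alpha$, where $e_\alpha=\prod_i e_{\alpha i}^{m_i}$. Choose a monomial $t^I$ of degree $\mu$ whose coefficient $c_\alpha$ in $f_\alpha(t)$ is non-zero. There are no terms of lower degree, so
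\[
\ell=N^{\mu}c_\alpha\,e_\alpha(\xi_F)
\]
does not depend on the chosen local basis. By the claim, $\ell$ is a non-zero element of the $O_F$-module $\xi^*L$.

Now choose $0<\rho<1$ so small that the following holds at every conjugate $x'$ of $x$. The functions $t$ are coordinates on a neighborhood of the closed polydisc of radius $\rho$ about $x'$, and on this polydisc each $\OO(D_i)$ has a holomorphic basis $e_i$ with
\[
e^{-\delta}\leq |e_i(z)|/|e_i(x')|\leq e^{\delta}.
\]
The number $\rho$ is independent of $m_1,\ldots,m_r$ and $\phi$. Cauchy's inequality gives
\[
|\ell|_{x'}\leq (N/\rho)^{\mu}\exp\Big(\delta\sum|m_i|\Big).
\]
Since $\adeg(\xi^*\overline L)\geq-\sum_{x'}\log|\ell|_{x'}$, the lemma holds with $C=\log(N/\rho)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Write
\[
\oD=\sum_{i=1}^r a_i\oD_i+(0,\eta),
\]
where the $\oD_i$ are effective arithmetic Cartier divisors of $C^\infty$-type, $a_i\in\RR$, and $\eta$ is continuous. For $k\geq1$ choose rational numbers $a_{ik}\in[a_i,a_i+1/k^2]$, and put
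\[
\overline{G}_k=\sum_i a_{ik}\oD_i+(0,\eta)+\frac1k\oH .
\]
These divisors are $\QQ$-Cartier and converge to $\oD$ in a finite-dimensional space. They satisfy $\overline{G}_k\geq\oD+\oH/k$. Since $D_{\QQ}$ is nef, $(G_k)_{\QQ}$ is ample for large $k$.

\medskip
(1)$\Rightarrow$(3). Each $\overline{G}_k$ is big. So there are an integer $n_k\geq1$ clearing all denominators and a function $\phi_k\in\Rat(X)^\times$ with $n_k\overline{G}_k+\widehat{(\phi_k)}\geq0$. The divisors $E_k=G_k+(\phi_k)/n_k$ are effective, and their numerical classes on the generic fiber tend to that of $D$.

Fix $x$ and $\delta>0$. Applying Lemma~\ref{lem:Liouville} to $\oD_1,\ldots,\oD_r,(0,\eta),\oH$, we obtain
\[
h_{\overline{G}_k}(x)\geq-\delta\Big(\sum_i|a_{ik}|+2\Big)-C\mult_x(E_k),
\]
where $C$ does not depend on $k$. By Lemma~\ref{lem:diffuse}, $\mult_x(E_k)\to0$. Hence
\[
h_{\oD}(x)\geq-\delta\Big(\sum_i|a_i|+2\Big).
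\]
As $\delta$ is arbitrary, (3) follows.

\medskip
(3)$\Rightarrow$(2) is trivial.

\medskip
(2)$\Rightarrow$(1). Outside the supports of the $D_i$ we have $h_{\overline{G}_k}\geq h_{\oD}$. By (D), $\overline{G}_k$ is pseudo-effective for large $k$. By (A), so is $\oD$.

\medskip
From now on $\oD$ is relatively nef. Put
\[
I_j(c)=\adeg\big(\oD(c)^j\cdot\oH^{\,d-j}\big),\qquad
b_j=\deg(D_{\QQ}^j\cdot H_{\QQ}^{d-1-j}).
\]
For $j\geq1$ we have $I_j(c)=I_j(0)+jc\,b_{j-1}$. Thus
\begin{equation}\label{eq:shift}
I_j(c)=I_j(0)\quad(j>\nu+1),\qquad I_{\nu+1}(c)=I_{\nu+1}(0)+(\nu+1)c\,b_\nu ,
\end{equation}
and $b_\nu>0$. We need one more observation.
\begin{enumerate}
\item[$(*)$] If $I_j(c)>0$ for the largest $j$ with $I_j(c)\neq0$, then $\oD(c)$ is pseudo-effective.
\end{enumerate}
Indeed, in this case
\[
\adeg\big((\oD(c)+\epsilon\oH)^d\big)=\sum_j\binom dj\epsilon^{d-j}I_j(c)>0
\]
for all small $\epsilon>0$. So $\oD(c)+\epsilon\oH$ is big by (B), and $(*)$ follows from (A).

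\medskip
(4)$\Rightarrow$(1). By \eqref{eq:shift} and $(*)$, $\oD(c)$ is pseudo-effective for every $c>0$. Let $c$ tend to $0$.

\medskip
(3)$\Rightarrow$(4). Now $\oD$ is nef, so all $I_j(0)$ are non-negative by (C). Suppose that $I_j(0)>0$ for some $j>\nu+1$. By \eqref{eq:shift} and $(*)$, $\oD(-c)$ is then pseudo-effective for every real $c$. The implication (1)$\Rightarrow$(3) gives $h_{\oD}(x)\geq c$ for every $c$, which is impossible.
\qed

\subsection{Proof of Theorem~\ref{thm:B}}
For large $c$, the divisor $\oD(c)$ satisfies (2) of Theorem~\ref{thm:A}. Hence $I_j(0)=0$ for $j>\nu+1$. Let $U$ be a non-empty open subset of $X_{\QQ}$. By Theorem~\ref{thm:A}, we have $h_{\oD}\geq c$ on $U$ if and only if $I_{\nu+1}(-c)\geq0$. By \eqref{eq:shift}, this means $c\leq m$. This proves the first assertion.

Put $\oD_0=\oD(-m)$, which is nef. For a horizontal integral closed subscheme $Z$ of dimension $e\geq\nu+1$, set
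\[
J(Z)=\adeg\big(\oD_0^{\,\nu+1}\cdot\oH^{\,e-\nu-1}\cdot Z\big).
\]
We have $J(Z)\geq0$ by (C), and $J(X)=0$. We show by descending induction on the dimension that $J$ vanishes identically.

Let $Y\neq X$ be horizontal, of dimension at least $\nu+1$. Choose a horizontal $Z$, of dimension $e$, in which $Y$ has codimension one. For large $k$ there is a non-zero section $s\in H^0(Z,kH)$ vanishing on $Y$. Take $c$ so large that $s$ has norm at most one for $k\oH(c)$.

Compute the intersection number with $k\oH(c)$ by means of $s$. Every component of the divisor of $s$ contributes non-negatively, and so does the integral at infinity. Therefore
\begin{align*}
J(Y)&\leq k\,\adeg\big(\oD_0^{\,\nu+1}\cdot\oH^{\,e-\nu-2}\cdot\oH(c)\cdot Z\big)\\
&=kJ(Z)+kc\deg\big(D_{\QQ}^{\nu+1}\cdot H_{\QQ}^{e-\nu-2}\cdot Z_{\QQ}\big)=0 .
\end{align*}
When $\dim Y=\nu+1$, the equality $J(Y)=0$ is the required formula.
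\qed

\section{Dirichlet's unit theorem for divisors rigid at infinity}

\subsection{Proof of Theorem~\ref{thm:C}}
The divisor $D$ is diffuse by Lemma~\ref{lem:diffuse}. Condition (2) gives $h_{\oD+(0,\eta)}\geq h_{\oD}\geq0$, so it implies (1) by Theorem~\ref{thm:A}.

Conversely, assume (1). Let $\lambda$ be the locally constant function whose value on $X_\sigma$ is $\lambda_\sigma=\min_{X_\sigma}\eta$. The next claim plays the role of the lemma on vertical divisors at the end of \cite[\S2.3]{MoD}.

\medskip
\noindent\textbf{Claim.} \emph{The divisor $\oD+(0,\lambda)$ is pseudo-effective.}

\begin{proof}
Write $\oH=(H,g_H)$. For each $k\geq1$, bigness gives $\varphi_k\in\Rat(X)^\times\otimes\QQ$ with
\[
\oD+(0,\eta)+\oH/k+\widehat{(\varphi_k)}\geq0 .
\]
The function $u_k=\log|\varphi_k|^2-g-g_H/k$ satisfies
\[
u_k\leq\eta,\qquad dd^cu_k+c_1(\oD)+c_1(\oH)/k\geq0 .
\]
Write $u_k=v_k+c_k$, where $c_k$ is locally constant and $\sup_{X_\sigma}v_k=0$ for each $\sigma$. Also write $g=g_0+\psi$, where $g_0$ is of $C^\infty$-type and $\psi$ is continuous.

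The functions $v_k+\psi$ are plurisubharmonic with respect to a single K\"ahler form, and their suprema on the components are bounded. Hence they form a relatively compact family in $L^1$. Any limit $v$ of the $v_k$ satisfies $dd^cv+c_1(\oD)\geq0$. By rigidity, $v$ is locally constant. By Hartogs' lemma and the continuity of $\psi$, its supremum on each component is zero. Thus $v_k\to0$ in $L^1$.

Given $\delta>0$, average the inequality $v_k+c_k\leq\eta$ over the non-empty open set $\{z\in X_\sigma:\eta(z)<\lambda_\sigma+\delta\}$. For large $k$ this gives $c_k\leq\lambda+2\delta$, and therefore $u_k\leq\lambda+2\delta$. In other words,
\[
\oD+(0,\lambda+2\delta)+\oH/k+\widehat{(\varphi_k)}\geq0 .
\]
Letting $k\to\infty$ and then $\delta\to0$, we obtain the claim from (A).
\end{proof}

The conjugates of a closed point are distributed equally among the $X_\sigma$. Hence
\[
h_{\oD+(0,\lambda)}=h_{\oD}+\frac1{2[K:\QQ]}\sum_\sigma\lambda_\sigma .
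\]
This function is non-negative by the claim and Theorem~\ref{thm:A}. Since $\inf h_{\oD}=0$, we get $\sum_\sigma\lambda_\sigma\geq0$. The classical unit theorem now provides $u\in O_K^\times\otimes\RR$ with $(0,\lambda)+\widehat{(u)}_{\RR}\geq0$. As $\eta\geq\lambda$, condition (2) follows.
\qed

\begin{Corollary}\label{cor:concentration}
Let $\oD$ be as in Theorem~\textup{\ref{thm:C}}. Let $U\subseteq X(\CC)$ be an $F_\infty$-invariant open set meeting every component, and let $\epsilon>0$. Consider the closed points $x$ with $h_{\oD}(x)<\epsilon$ that have a proportion greater than $1-\epsilon$ of their conjugates in $U$. These points are Zariski dense in $X_{\QQ}$.
\end{Corollary}

\begin{proof}
Choose an $F_\infty$-invariant continuous function $\eta\geq0$ that equals $2$ outside $U$ and vanishes somewhere on each component. By Theorem~\ref{thm:C} and the product formula, $\oD+(0,\eta-2\epsilon)$ is not pseudo-effective. By Theorem~\ref{thm:A}, the points $x$ with
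\[
h_{\oD}(x)+\frac1{2[\QQ(x):\QQ]}\sum_{x'}\eta(x')<\epsilon
\]
are therefore Zariski dense. Here $x'$ runs over the conjugates of $x$. Both terms on the left are non-negative, and the second is at least the proportion of conjugates outside $U$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}
Let $B$ be an indefinite quaternion division algebra over $\QQ$, with maximal order $O_B$. Abelian surfaces with a special $O_B$-action form a Deligne--Mumford stack that is proper and flat of relative dimension one over $\ZZ$ \cite[Chapter~3]{KRY}. By Chow's lemma and normalization, it receives a generically finite morphism from a normal projective arithmetic surface $T$.

Let $f:X\to T$ be the induced abelian scheme. It is projective because $T$ is normal. Thus $X$ is a normal projective arithmetic variety of dimension four with smooth generic fiber.

Choose a Cartier divisor $D$ whose line bundle is symmetric, $f$-ample and rigidified along the zero section. Give it the canonical smooth metric, for which $[2]^*\oD$ is linearly equivalent to $4\oD$. Its curvature $\omega=c_1(\oD)$ is the Betti form. This form is semipositive, it is positive on the fibers of $f$, and $\omega^3=0$ (see \cite{CGHX}).

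For a sufficiently ample $A$ on $T$, the divisor $D+f^*A$ is ample. Pulling back by $[2^k]$ shows that $D+4^{-k}f^*A$ is ample for every $k$. Hence $D$ has non-negative degree on vertical curves. The function $h_{\oD}$ is the fiberwise N\'eron--Tate height, so it is non-negative and vanishes on the zero section. Therefore $\oD$ is nef, $\nu=2$ and $\inf h_{\oD}=0$.

\begin{Proposition}\label{prop:Betti}
The divisor $\oD$ is rigid at infinity.
\end{Proposition}

\begin{proof}
Let $\Delta$ be a small disc in $T(\CC)$, with coordinate $t$. Over $\Delta$ there is a smooth trivialization
\[
f^{-1}(\Delta)\simeq\Delta\times(B_{\RR}/\Lambda),
\]
where $\Lambda$ is a lattice in $B$. The leaves $\Delta\times\{v\}$ are holomorphic, and $\omega$ is the pull-back of a constant form $\omega_0$ on the torus.

The complex structure on the fiber over $t$ is right multiplication $R_{J_t}$ by an element $J_t\in B_{\RR}$ with $J_t^2=-1$. The period map is holomorphic and non-constant, so the $J_t$ fill an open subset of the quadric $\{J^2=-1\}$. In particular, they span the three-dimensional space $B^0_{\RR}$ of elements of trace zero.

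Let $S$ be a closed positive $(1,1)$-current in the class of $\omega$.

\begin{Claim}
Over $\Delta$, the current $S$ is the pull-back of a closed current $S_0$ of degree two on $B_{\RR}/\Lambda$. Moreover, $S_0$ has type $(1,1)$ for every $J_t$.
\end{Claim}

\begin{proof}
The positive measure $S\wedge\omega^2$ has total mass $\int\omega^3=0$, so it vanishes. Choose a coframe $\theta_0=dt,\theta_1,\theta_2$ of $(1,0)$-forms such that $\theta_1$ and $\theta_2$ vanish on the leaves and
\[
\omega=\sqrt{-1}\,(\theta_1\wedge\bar\theta_1+\theta_2\wedge\bar\theta_2).
\]
Write $S=\sqrt{-1}\sum S_{ab}\,\theta_a\wedge\bar\theta_b$, where $(S_{ab})$ is a positive semidefinite matrix of measures. The equation $S\wedge\omega^2=0$ says that $S_{00}=0$. Positivity then forces $S_{0b}=S_{b0}=0$ for all $b$.

Thus the contraction of $S$ with any vector field tangent to the leaves is zero. Since $dS=0$, its Lie derivative along such a field is also zero. So $S$ is a pull-back from the torus. The assertion about its type follows from the expression in $\theta_1$ and $\theta_2$.
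\end{proof}

Expand $S_0$ as a Fourier series
\[
S_0=\sum_{\lambda\in\Lambda^{\vee}}s_\lambda\,e^{2\pi\sqrt{-1}\lambda},
\qquad s_\lambda\in{\textstyle\bigwedge^2}B_{\CC}^{\vee}.
\]
By the claim, each $s_\lambda$ is invariant under every $R_{J_t}$.

Suppose that $s_\lambda\neq0$ for some $\lambda\neq0$. Closedness gives $\lambda\wedge s_\lambda=0$, so $s_\lambda=\lambda\wedge\beta$ for some $\beta\in B_{\CC}^\vee$. The plane spanned by $\lambda$ and $\beta$ is determined by $s_\lambda$. It is therefore stable under every $R_{J_t}$, and so it contains $\lambda\circ R_b$ for all $b\in B^0_{\RR}$.

On the other hand, $\lambda$ is a non-zero rational linear form and $B$ is a division algebra. Hence the $\QQ$-linear map $b\mapsto\lambda\circ R_b$ is injective on $B$, and it remains injective on $B_{\CC}$. The image of $B^0_{\CC}$ thus has dimension three, and cannot lie in a plane. This contradiction shows that $S_0=s_0$ is a constant form.

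Comparing cohomology classes on a fiber gives $s_0=\omega_0$. Hence $S=\omega$.
\end{proof}

An effective $\RR$-divisor numerically equivalent to $D_{\QQ}$ would define a closed positive current in the class of $\omega$ supported on a proper analytic subset. Proposition~\ref{prop:Betti} excludes this. Finally, $\oD$ is pseudo-effective by Theorem~\ref{thm:A}. This completes the proof of Theorem~\ref{thm:D}.
\qed

\end{document}
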